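# A short proof of Popov's theorem on diagonalizable groups of dimension at least n−1 acting on affine n-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popov proved that a diagonalizable subgroup of $\operatorname{Aut}\mathbb A^n$ of dimension at least $n-1$ has an algebraic normalizer. He also classified these subgroups and linearized every algebraic subgroup whose identity component is a torus of such dimension. We give a short elementary proof of these results, which computes the normalizer in every case. It includes a proof of Białynicki-Birula's linearization theorems, which Popov quotes.

## 1. Introduction

Let $k$ be algebraically closed of characteristic zero, and let $A=k[x_1,\dots,x_n]$. We write $g\in\operatorname{Aut}\mathbb A^n$ as $(g_1,\dots,g_n)$, where $g_i=x_i\circ g$. An *algebraic subgroup* of $\operatorname{Aut}\mathbb A^n$ is the image of an affine algebraic group acting regularly on $\mathbb A^n$.

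Let $D\subset \mathrm{GL}_n$ be the diagonal torus and $S_n$ the group of permutation matrices. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$ and $\mathbb N=\{0,1,2,\dots\}$. We use the multi-index notation $x^a$ and $|a|=\sum a_i$. For $l\in\mathbb Z^n$ put
$$D(l)=\{t\in D: t^l=1\},\qquad W(l)=\{\pi\in S_n:\pi l=\pm l\}.$$
Call $l$ *exceptional* if $l=\pm(e_j-a)$ for some $j$ and some $a\in\mathbb N^n$ with $a_j=0$. After renumbering the variables and changing the sign of $l$, we may then assume $l=e_1-a$ with $a_1=0$.

**Theorem.**

**(A)** *The normalizer of $D(l)$ in $\operatorname{Aut}\mathbb A^n$ is $W(l)Z(l)$, where $Z(l)$ is the centralizer. Moreover:*

1. *if $l$ is not exceptional, then $Z(l)=D$;*
2. *if $l=e_1-e_2$, then $Z(l)=\mathrm{GL}_2\times(k^*)^{n-2}$;*
3. *if $l=e_1-a$ with $a\in\mathbb N^n$, $a_1=0$ and $|a|\ne1$, then*
$$Z(l)=\{(t_1x_1+cx^a,\ t_2x_2,\dots,\ t_nx_n): t\in D,\ c\in k\}.$$

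**(B)** *Every algebraic subgroup $G\subset\operatorname{Aut}\mathbb A^n$ whose identity component $G^0$ is a torus of dimension at least $n-1$ is conjugate to a subgroup of $\mathrm{GL}_n$.*

**(C)** *Every diagonalizable algebraic subgroup of $\operatorname{Aut}\mathbb A^n$ of dimension at least $n-1$ is conjugate to some $D(l)$, with $l$ unique up to permutation and overall sign. Its normalizer in $\operatorname{Aut}\mathbb A^n$ is an algebraic subgroup.*

### Previous results

Białynicki-Birula [BB1, BB2] proved (B) for connected $G$. Berchtold and Hausen [BH, Prop. 2.1] proved it for diagonalizable $G$ of dimension $n-1$, using [BB2], Luna's slice theorem and the fibres of the quotient map.

Parts (B) and (C) are due to Popov [P, Theorems 6, 10, 11, 15, 16]. He also described the normalizer of $D(l)$, except when $l$ has entries of both signs and some entry equals $\pm1$. In that case he proved only that it is algebraic. His proof uses:

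- seven lemmas on orbits and stabilizers, which rely on the Hilbert–Mumford criterion;
- a general algebraicity criterion for normalizers of reductive groups;
- Luna's slice theorem, the Lefschetz principle and Euler characteristics of homogeneous spaces;
- a lemma of Borel and Serre, the conjugacy of maximal tori, and [BB1, BB2].

For related results on normalizers of tori acting on other affine varieties, see [AHHL, Prop. 2.2] and [R, Lemma 2.2]. The latter includes a weight computation in the case $l=e_1$.

### What is new

The main contribution is the proof, which needs none of the tools just listed. Part (A) follows from two observations: each component of an automorphism contains a linear monomial, and it is irreducible. This also gives the normalizer in the cases not computed in [P]. Part (B) then reduces to the connected case by taking a barycentre on a line. We prove the connected case in full in Section 3.

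### Background used

We use the Nullstellensatz, including the fact that a field finitely generated as a ring is finite. We use Krull's intersection theorem: $\bigcap_r I^r=0$ for a proper ideal $I$ of a Noetherian domain. We also use two basic facts on diagonalizable groups [Bo, §8].

First, their rational representations are direct sums of weight spaces. An element of a weight space is called a *semi-invariant*.

Second, closed subgroups of $D$ correspond bijectively to subgroups of $\mathbb Z^n$, by taking the characters trivial on the subgroup, and codimension corresponds to rank. Thus the closed subgroups of dimension at least $n-1$ are the $D(l)$, the group $D(l)$ determines $l$ up to sign, and
$$x^a \text{ and } x^b \text{ have the same weight under } D(l)\iff a-b\in\mathbb Zl. \tag{1}$$

## 2. The normalizer

**Lemma.** *For every $g\in\operatorname{Aut}\mathbb A^n$ there is $\pi\in S_n$ such that $gsg^{-1}=\pi s\pi^{-1}$ whenever $s$ and $gsg^{-1}$ both lie in $D$.*

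*Proof.* As in [P, §6], we look at the linear part of $g$. Its determinant is nonzero, so there is a permutation $\sigma$ such that the monomial $x_{\sigma(i)}$ occurs in $g_i$ for every $i$. If $gs=tg$ with $s,t\in D$, then $g_i(sx)=t_ig_i(x)$. Comparing coefficients of $x_{\sigma(i)}$ gives $t_i=s_{\sigma(i)}$. Take $\pi=(x_{\sigma(1)},\dots,x_{\sigma(n)})$. ∎

**Proof of (A).** Since $\pi D(l)\pi^{-1}=D(\pi l)$, a permutation $\pi$ normalizes $D(l)$ exactly when $\pi\in W(l)$. If $g$ normalizes $D(l)$, the Lemma therefore gives $\pi\in W(l)$ with $\pi^{-1}g\in Z(l)$. So the normalizer is $W(l)Z(l)$.

An automorphism $h$ lies in $Z(l)$ exactly when each $h_j$ is a semi-invariant of the same weight as $x_j$. In particular, the groups listed in (A) centralize $D(l)$.

Conversely, let $h\in Z(l)$. Each $h_j$ is irreducible, being the image of $x_j$ under an automorphism of $A$. So if $x_j$ divides $h_j$, then $h_j\in k^*x_j$.

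Otherwise $h_j$ contains a monomial $x^a$ with $a_j=0$. By (1), $e_j-a$ is an integer multiple of $l$. Its $j$-th entry is $1$, so
$$l=\pm(e_j-a). \tag{2}$$
By (1) again, every monomial of $h_j$ has the form $x_j^m\,x^{(1-m)a}$ with $m\ge0$. If $a\neq0$, this forces $m\le1$. If $a=0$, then $h_j$ is an irreducible polynomial in $x_j$ alone, so it has degree one. In both cases
$$h_j\in kx_j+kx^a.$$

It remains to see for which $j$ equation (2) can hold; note that $l$ and $j$ determine $a$. If $l$ is not exceptional, it holds for no $j$. Suppose it holds for two indices $i\ne j$, say $e_j-a=\pm(e_i-b)$ with $a_j=b_i=0$. The $i$-th entry shows that the sign is minus. Hence $a+b=e_i+e_j$, so $a=e_i$ and $b=e_j$. Thus (2) holds exactly for $j=1,2$ in case 2, and exactly for $j=1$ in case 3. Since $h$ is invertible, it belongs to the listed group. ∎

## 3. Tori

**Proposition** (Białynicki-Birula). *Every torus $T\subset\operatorname{Aut}\mathbb A^n$ of dimension at least $n-1$ is conjugate to some $D(l)$.*

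We claim no priority for this section. Step 1 is the counting argument of [S, Theorem 1.2]. Lifting the linear part at a fixed point to semi-invariants goes back to [BB1], and Case 1 below is the standard situation without nonconstant invariants (cf. [KR]).

*Proof.* **Step 1: $T$ has a fixed point.** The finite $2$-groups $\{t\in T:t^{2^r}=1\}$ form an increasing chain with dense union. Their fixed sets form a decreasing chain of closed sets, which stabilizes at the fixed set of $T$. So it suffices to show that a finite $2$-group $P\subset\operatorname{Aut}\mathbb A^n$ has a fixed point.

If it has none, the Nullstellensatz gives an identity
$$\sum_{g\in P}\sum_{i=1}^n q_{g,i}\,(g_i-x_i)=1,\qquad q_{g,i}\in A.$$
Let $R\subset k$ be the ring generated by $1/2$ and the coefficients of all the $g_i$ and $q_{g,i}$. The quotient of $R$ by a maximal ideal is a finite field $F$ of odd order. The group $P$ acts on $F^n$, and by the identity it has no fixed point there. Then every orbit has even size, although $|F^n|$ is odd. This is a contradiction.

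**Step 2: choice of coordinates.** Let $\mathfrak m\subset A$ be the ideal of a fixed point. It is spanned by semi-invariants, so we can choose semi-invariants $y_1,\dots,y_n\in\mathfrak m$ giving a basis of $\mathfrak m/\mathfrak m^2$.

*We may take the $y_i$ irreducible.* Indeed, every factor of a nonzero semi-invariant is a semi-invariant: order the character lattice of $T$ lexicographically and compare highest and lowest components. Exactly one irreducible factor of $y_i$ lies in $\mathfrak m$, and modulo $\mathfrak m^2$ it is a nonzero scalar multiple of $y_i$. Replace $y_i$ by that factor.

The monomials of degree $r$ in $y$ span $\mathfrak m^r/\mathfrak m^{r+1}$, so $A=k[y]+\mathfrak m^r$ for all $r$. Let $A_\chi\subset A$ be the weight space of a character $\chi$, and let $V_\chi$ be the span of the monomials $y^b$ of weight $\chi$. Taking components of weight $\chi$ gives
$$A_\chi\subset V_\chi+\mathfrak m^r\qquad\text{for all } r\ge1. \tag{3}$$

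The weights of $y_1,\dots,y_n$ define a homomorphism $T\to D$. It is injective: if $t$ fixes every $y_i$, then $f\circ t-f\in\bigcap_r\mathfrak m^r=0$ for all $f\in A$. So its image is some $D(l)$, and (1) applies to the $T$-weights of the monomials $y^b$. Changing the sign of $l$ if necessary, either $l$ has entries of both signs or $l\in\mathbb N^n$.

**Step 3: every $f\in A_\chi$ lies in $k[y]$.**

*Case 1: $l$ has entries of both signs.* Each coset of $\mathbb Zl$ meets $\mathbb N^n$ in a finite set, so $V_\chi+kf$ is finite-dimensional. By Krull's theorem it meets $\mathfrak m^r$ trivially for large $r$. Then (3) gives $f\in V_\chi$.

*Case 2: $l\in\mathbb N^n$.* We argue for all $\chi$ at once, by induction on the degree of $f$ in $x_1,\dots,x_n$. Constants lie in $k[y]$, so let $f$ be nonconstant. Its value at the fixed point is zero unless $\chi$ is trivial. Subtracting this value, we may assume $f\in\mathfrak m$.

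By (1), the nonzero exponents $b\in\mathbb N^n$ for which $y^b$ has weight $\chi$ all lie in $b_0+\mathbb Nl$, where $b_0$ is the smallest of them. So a single $y_i$ divides all these monomials. (If there are none, any $i$ will do.) Since $f\in\mathfrak m$, (3) gives $f\in(y_i)+\mathfrak m^r$ for all $r$.

The ring $A/(y_i)$ is a domain because $y_i$ is irreducible. Krull's theorem in this ring gives $f=y_if'$ for some $f'\in A$. Here $f'$ is a semi-invariant of smaller degree, so $f\in k[y]$ by induction.

Thus $A=k[y_1,\dots,y_n]$. Hence $y=(y_1,\dots,y_n)$ is an automorphism of $\mathbb A^n$, and $yTy^{-1}=D(l)$. ∎

## 4. Disconnected groups

**Proof of (B).** By the Proposition we may assume $G^0=D(l)$. Then $G\subset W(l)Z(l)$ by (A). In cases 1 and 2 of (A), this group already lies in $\mathrm{GL}_n$.

In case 3 the entries of $l$ have sum $1-|a|\neq0$. So each $\pi\in W(l)$ satisfies $\pi l=l$, and therefore fixes $x_1$ and $x^a$. Consequently, each element of $G$ acts linearly on $x_2,\dots,x_n$, multiplies $x^a$ by a scalar, and sends
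$$z=x_1/x^a$$
to $\alpha z+\beta$ for some $\alpha\in k^*$ and $\beta\in k$.

Since $G^0$ fixes $z$, the finite group $G/G^0$ acts on the $z$-line by affine maps. It fixes the barycentre $c$ of an orbit. Hence $G$ multiplies $z-c$ by scalars, and so it does the same to $(z-c)x^a=x_1-cx^a$. Thus $G$ is linear in the coordinates $x_1-cx^a,\ x_2,\dots,x_n$. ∎

For $a=0$, this last change of coordinates is the translation used in [BH].

**Proof of (C).** By (B), the group is conjugate into $\mathrm{GL}_n$, hence into $D$, hence to some $D(l)$. By the Lemma, $D(l)$ and $D(l')$ are conjugate exactly when $l'=\pm\pi l$ for some $\pi\in S_n$. By (A), the centralizer $Z(l)$ is one of the algebraic groups $D$, $\mathrm{GL}_2\times(k^*)^{n-2}$ or $\mathbb G_a\rtimes D$. The normalizer is the image of the algebraic group $Z(l)\rtimes W(l)$, which acts regularly. ∎

This completes the proof of the Theorem.

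## 5. Consequences and remarks

We now read off the related statements of [P]. Let $n\ge2$. Let $\operatorname{Aut}^*\mathbb A^n$ be the group of automorphisms of Jacobian $1$, and put $D^*=D\cap \mathrm{SL}_n=D(1,\dots,1)$.

**Explicit normalizers** ([P, Theorem 6]). The vector $l$ is not exceptional if no entry is $\pm1$. Nor is it exceptional if it has at least two nonzero entries and all its nonzero entries have the same sign. In these cases the normalizer is the group $W(l)D$ of monomial matrices. For $l=e_1$, case 3 with $a=0$ gives $\mathrm{Aff}_1\times\big((k^*)^{n-1}\rtimes S_{n-1}\big)$.

**The Weyl group of $D^*$** ([P, Problem (W)]). Take $l=(1,\dots,1)$. In $\operatorname{Aut}^*\mathbb A^n$, the torus $D^*$ is its own centralizer and has normalizer $S_nD\cap \mathrm{SL}_n$. Its Weyl group is $S_n$.

**Maximal subgroups** ([P, Theorems 10–14]). The proof of (B) conjugates $G$ into $\mathrm{GL}_n$ with $G^0=D(l)$. After composing with a diagonal matrix, the conjugating map has Jacobian $1$.

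- If $\dim G=n$, then $G^0=D$, so $G\subset S_nD$.
- If $G\subset\operatorname{Aut}^*\mathbb A^n$, then $G^0\subset D^*$, with equality by dimension. So $G\subset S_nD\cap \mathrm{SL}_n$.

These two groups are thus, up to conjugacy, the unique maximal ones of their kinds. In both cases $G^0$ is its own centralizer in $G$, so a diagonalizable $G$ equals $D$ or $D^*$ respectively.

**Fusion** ([P, Theorem 9]). Let $T$ be an $n$-dimensional torus, and suppose $S\subset T$ and $gSg^{-1}\subset T$. By the Proposition we may assume $T=D$. The Lemma then says that conjugation by $g$ agrees on $S$ with conjugation by an element $\pi$ normalizing $T$. For an $(n-1)$-dimensional torus in $\operatorname{Aut}^*\mathbb A^n$, we may assume $T=D^*$, and we replace $\pi$ by $\pi d$, where $d\in D$ and $\det(\pi d)=1$.

**Birational conjugacy** ([P, Theorems 1 and 17]). *Two diagonalizable subgroups of $\operatorname{Aut}\mathbb A^n$, each contained in $\mathrm{Aff}_n$ or of dimension at least $n-1$, are conjugate in $\operatorname{Bir}\mathbb A^n$ if and only if they are isomorphic.*

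Here we follow Popov. Each group is conjugate into $D$, either by (C) or by choosing semi-invariant affine coordinates. It then corresponds to a subgroup $L\subset\mathbb Z^n$ and has character group $\mathbb Z^n/L$. By the Smith normal form, the isomorphism class of $\mathbb Z^n/L$ determines $L$ up to $\mathrm{GL}_n(\mathbb Z)$, and this action is realized by conjugation by monomial birational maps. Conversely, conjugate groups are abstractly isomorphic. For finite abelian $F$, the abstract group $(k^*)^r\times F$ determines $r$ and $F$, through the $2$-torsion of its maximal divisible subgroup and the quotient by that subgroup.

**Sharpness.** For $d\le n-2$, the torus scaling the last $d$ coordinates commutes with $(x_1+x_2^m,x_2,\dots,x_n)$ for every $m$. Its normalizer has elements of unbounded degree, so it is not algebraic.

**Scope.** We neither use nor reprove Popov's auxiliary criterion for normalizers of general reductive groups. We also do not reprove the results on smaller tori that he derives from other papers, such as the linearizability of $\mathbb G_m$-actions on $\mathbb A^3$.
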